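\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\Sing}{\mathcal S}
\newcommand{\hM}{\widehat M}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\LG}{\widehat\Lambda_\Gamma}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\qt}{\hfill$\triangle$}

\begin{document}

\title{On the conical Novikov complex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Morse form $\omega$ on a closed manifold $M$, a transverse
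$\omega$-gradient $v$, and a regular covering $\hM\to M$ on which $\omega$
becomes exact. A.~Pajitnov proved that the Novikov complex of $v$ is defined
over a conical completion $\LG$ of the group ring $\Lambda$ of the covering,
and is chain equivalent there to $\Sing_*(\hM)\otimes_\Lambda\LG$.

We give a short proof of this theorem which assumes neither the circle-valued
case nor the real-valued one. Deleting ascending manifolds from $\hM$ produces
canonical filtrations by open sets, and the Novikov complex is the inverse
limit of their cellular complexes. The chain equivalence is induced by the
inclusion of the skeleta of a generic triangulation into these open sets.
The argument applies to any finite set of cohomology classes, rational or not,
for which $v$ is gradient-like.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

S.~P.~Novikov \cite{Nov} associated to a Morse form a chain complex generated
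by its zeros. Its base ring is a completion of a group ring; the
non-commutative version of this completion is due to J.-Cl.~Sikorav
\cite{Sik}. To justify the construction one has to show that counting flow
lines does give a complex, and then to identify its chain homotopy type.

For circle-valued functions this was done by A.~Pajitnov \cite{P95}, by means
of specially ordered Morse functions on compact pieces of the infinite cyclic
covering and a passage to an inverse limit. F.~Latour \cite{Lat} and
M.~Po\'zniak \cite{Poz} treated arbitrary Morse forms, using spaces of broken
flow lines and continuation maps. F.~R.~Harvey and G.~Minervini \cite{HM} gave
a proof by currents, which rests on a desingularization of the closures of
stable manifolds; they also consider a conical subring of the Novikov ring.
An explicit map from simplicial chains to the Novikov complex, given by
intersection numbers, goes back to M.~Hutchings and Y.-J.~Lee \cite{HL}.
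D.~Sch\"utz showed that it is a chain equivalence over the Novikov ring, first
for gradients satisfying a cellularity condition \cite{S1} and then in general
by continuation \cite{S2}; see also \cite{S3}.

In \cite{P19} Pajitnov proved that the Novikov ring can be replaced by a
smaller ring $\LG$, the intersection of the Novikov rings of several integral
classes. This result (Theorem \ref{t:main} below) is our subject. Its proof in
\cite{P19} applies the results and the ordered Morse functions of \cite{P95} to
each of these classes, and combines them over rings of twisted power series.
Since these functions have to be chosen anew at each level of truncation, the
resulting equivalences are compatible only up to homotopy. Further homological
algebra, and a study of completed singular chains, are then needed to pass to
the limit.

\subsection{Overview of the paper}

We truncate at a level $c$, as in \cite{P19}, but we use a filtration which
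involves no further choices. Its $r$-th term $U^c_r$ is the complement in $\hM$
of the ascending manifolds of the zeros of index $>r$ and of level $\geq c$.
These sets are open (Lemma \ref{l:open}), and the cellular complex of the
filtration is the truncated Novikov complex (Proposition \ref{p:trunc}). This
gives at once the finiteness of the counts, the condition on their supports,
and $\partial^2=0$. The $r$-skeleton of one generic triangulation lies in
$U^c_r$ for all $c$. So the comparison maps are induced by inclusions, they
commute strictly with truncation, and one can simply take their limit.

Thus the proof needs no ordered Morse functions, twisted power series,
completed singular chains or homotopy commutative diagrams. Nor does it need
the gluing, compactification or continuation theorems on which the other
approaches to the Novikov ring rely. It gives a more general statement, Theorem
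\ref{t:general}, which also contains the theorems on the usual Morse and
Novikov complexes.

The separate ingredients have earlier sources. The description of the Morse
complex by a cellular filtration is in J.~Milnor's book \cite[\S7]{Mil}, and
A.~Abbondandolo and P.~Majer \cite{AM} use open positively invariant sets for
this purpose. Open unions of stable manifolds are treated by the Thom
isomorphism in the work of M.~Atiyah and R.~Bott \cite[\S1]{AB}. Our comparison
map is that of \cite{HL,S1}, and Sch\"utz \cite{S1,S2} observed that on a
compact cobordism it is induced by an inclusion of filtrations. The use of
inverse limits comes from \cite{P95} (see also \cite{S3}), and the truncation
by the maximum of several primitives comes from \cite{P19}. Our contribution is
to show that, with the filtration $U^c_r$, these ideas can be applied directly
on $\hM$, although the primitives need not be proper.

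Sections \ref{s:cc} and \ref{s:reg} contain two elementary algebraic lemmas.
The theorem is stated in Section \ref{s:state} and proved in Section
\ref{s:proof}.

\subsection{Remarks on terminology}

Coverings are connected, their groups act on the right, and modules are right
modules. We write $\Sing_*$ for singular chains and $\Delta_*$ for simplicial
chains. The sign $\triangle$ closes a definition or a remark.

Apart from basic differential topology (tubular neighbourhoods, smooth
triangulations, parametric transversality) we use three textbook facts.

\begin{enumerate}
\item[(A)] \emph{The stable manifold theorem} \cite[Ch.~2, \S6]{PdM}. The
stable set of a hyperbolic fixed point $x$ of a flow is an injectively immersed
Euclidean space. If $B$ is a small closed ball around $x$, the points whose
forward trajectories stay in $B$ belong to the stable set, and near $x$ they
form a submanifold of the same dimension. The same holds with time reversed.

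\item[(B)] \emph{Cellular filtrations} \cite[V.1]{Dold}. A filtration
$X_{-1}\subset X_0\subset\dots\subset X_m=X$ is called \emph{cellular} if
$H_j(X_r,X_{r-1})=0$ for $r\geq0$ and $j\neq r$. The groups $H_r(X_r,X_{r-1})$
with the boundary maps of triples then form a complex whose homology is
$H_*(X,X_{-1})$, naturally with respect to filtered maps.

\item[(C)] A chain map between non-negatively graded complexes of free modules
which induces an isomorphism in homology is a chain equivalence
\cite[I.8]{Br}.
\end{enumerate}

\section{Conical completions as inverse limits}\label{s:cc}

Let $G$ be a group and $\Lambda=\Z G$.

\begin{defi}[\cite{Nov,Sik,P19}]
The \emph{Novikov ring} $\hL_\eta$ of a homomorphism $\eta:G\to\R$ consists of
the formal sums $\sum\lambda_g g$, $\lambda_g\in\Z$, which for each $c\in\R$
have only finitely many non-zero terms with $\eta(g)\geq c$. For a finite
non-empty set $\Gamma=\{\xi_i\}$ of homomorphisms $G\to\R$, the \emph{conical
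completion} of $\Lambda$ is the ring $\LG=\bigcap_i\hL_{\xi_i}$. \qt
\end{defi}

By a \emph{weighted set} we mean a free $G$-set $E$ with finitely many orbits,
together with functions $f_i:E\to\R$ such that $f_i(eg)=f_i(e)+\xi_i(g)$. Put
\[
E^c=\{e\in E\mid \max_i f_i(e)\geq c\},
\]
and let $\Z E^c$ be the free abelian group on $E^c$. For $c'\leq c$ there is a
projection $\Z E^{c'}\to\Z E^c$, which kills the generators outside $E^c$.
All inverse limits below are taken as $c\to-\infty$.

\begin{lemm}\label{l:lim}
Let $E,E'$ be weighted sets.
\begin{enumerate}
\item[1)] The group $\varprojlim\Z E^c$ is $\Z E\otimes_\Lambda\LG$, the free
$\LG$-module on a set of representatives of the orbits.
\item[2)] Let $T:E\times E'\to\Z$ satisfy $T(eg,e'g)=T(e,e')$. Suppose that the
formulas $T^c(e)=\sum_{e'\in E'^c}T(e,e')\,e'$ define homomorphisms
$\Z E^c\to\Z E'^c$ commuting with the projections. Then $\varprojlim T^c$ is
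$\LG$-linear, and its matrix entries are $\sum_gT(e,e'g)\,g\in\LG$.
\end{enumerate}
\end{lemm}

\begin{proof}
1) The limit consists of the formal sums $\sum n_ee$ having finitely many
non-zero terms in each $E^c$. For a sum $\sum_g\lambda_g\,eg$ over one orbit,
this says that for all $i$ and $c$ only finitely many $g$ with
$\lambda_g\neq0$ satisfy $\xi_i(g)\geq c-f_i(e)$. That is,
$\sum\lambda_gg\in\LG$.

2) Since the $T^c$ commute with the projections, $T(e,e')=0$ whenever
$e\notin E^c$ and $e'\in E'^c$. Hence the coefficient of $e'$ in the image of
$\sum n_ee$ is the finite sum $\sum_en_eT(e,e')$. In particular
$\tau=\sum_gT(e,e'g)\,g$ is a coordinate of the image of $e$, so $\tau\in\LG$.
For $\lambda\in\LG$ and $h\in G$, the coefficient of $e'h$ in the image of
$e\lambda$ is $\sum_gT(e,e'hg^{-1})\lambda_g$. This is the coefficient of $h$
in $\tau\lambda$.
\end{proof}

\section{Regular families}\label{s:reg}

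Let $\xi:G\to\R$ be a homomorphism of the form $\bar\xi\circ\zeta$, where
$\zeta:G\to\Z^k$ is surjective, $\bar\xi:\Z^k\to\R$ is injective, and $k\geq1$.
Denote by $L$ the lattice $\Hom(\Z^k,\Z)$ in the vector space $\Hom(\Z^k,\R)$.

\begin{defi}[\cite{P19}]
A family $\Gamma=\{u_1\circ\zeta,\dots,u_k\circ\zeta\}$ is
\emph{$\xi$-regular} if $u_1,\dots,u_k$ is a basis of $L$ and
$\bar\xi=\sum\alpha_iu_i$ with all $\alpha_i>0$. \qt
\end{defi}

For such a family $\xi\leq(\sum\alpha_i)\max_i(u_i\circ\zeta)$, so
$\LG\subset\hL_\xi$. The next lemma is proved by the classical descent on the
determinant, as in \cite[Ch.~2]{BG} and \cite[\S3]{P19}.

\begin{lemm}\label{l:reg}
Let $\CC\subset\Hom(\Z^k,\R)$ be a neighbourhood of $\bar\xi$ which is closed
under sums and positive multiples. Then there is a $\xi$-regular family with
all $u_i\in\CC$.
\end{lemm}

\begin{proof}
Consider the linearly independent $k$-tuples $u_i\in\CC\cap L$ such that
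$\bar\xi=\sum\alpha_iu_i$ with $\alpha_i\geq0$. Such tuples exist. Indeed, take
a real basis $e_i$ with $\sum e_i=\bar\xi$. For small $\varepsilon>0$ the
vectors $\bar\xi+\varepsilon e_i$ form a basis in the interior of $\CC$, in
which $\bar\xi$ has positive coordinates. Approximate them by rational vectors
and clear denominators.

Choose a tuple with minimal $|\det(u_1,\dots,u_k)|$. If it does not generate
$L$, then $L$ contains a non-zero vector $q=\sum\beta_iu_i$ with
$0\leq\beta_i<1$, and $q\in\CC$. Among the indices with $\beta_j>0$ choose one
for which $t=\alpha_j/\beta_j$ is least. Then
\[
\bar\xi=tq+\sum_{i\neq j}(\alpha_i-t\beta_i)u_i
\]
has non-negative coefficients. Replacing $u_j$ by $q$ multiplies the
determinant by $\beta_j$, which contradicts minimality. So the $u_i$ form a
basis of $L$. The $\alpha_i$ are the values of $\bar\xi$ on the dual basis of
$\Z^k$, and they are non-zero because $\bar\xi$ is injective.
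\end{proof}

\section{The statement of the main theorem}\label{s:state}

Let $M$ be a closed connected manifold of dimension $m$, and $\omega$ a Morse
form on it. Write $Z(\omega)$ for its set of zeros and $Z_r(\omega)$ for the
zeros of index $r$. Let $p:\hM\to M$ be a regular covering with group $G$ such
that $p^*\omega=df$ for some function $f$. The period homomorphism
$\xi:G\to\R$ is defined by $f(zg)=f(z)+\xi(g)$. If $\xi\neq0$ it factors as in
Section \ref{s:reg}; for $\xi=0$ see Remark \ref{r:special}.

An \emph{$\omega$-gradient} is a smooth vector field $v$ such that
$\omega(v)>0$ outside $Z(\omega)$, and each point of $Z_r(\omega)$ is a
hyperbolic zero of $v$ with stable manifold of dimension $r$. This covers both
Riemannian gradients and the gradient-like fields of \cite{Mil,P95}. It is
\emph{transverse} if all stable manifolds of zeros are transverse to all
unstable ones. Fix a transverse $\omega$-gradient $v$, lift it to $\hM$, and
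let $\varphi_t$ be the flow of $-v$ on $\hM$.

Put $Z_r=p^{-1}(Z_r(\omega))$. The \emph{ascending} and \emph{descending}
manifolds of $x\in Z_r$ are
\[
A(x)=\{z\mid\lim_{t\to+\infty}\varphi_tz=x\},\qquad
D(x)=\{z\mid\lim_{t\to-\infty}\varphi_tz=x\};
\]
their dimensions are $m-r$ and $r$. Orient the $D(x)$ in a $G$-invariant way.
This coorients the $A(x)$. Let $d(x)\subset D(x)$ be a small closed disc around
$x$ whose boundary sphere $S(x)$ is crossed once, transversely, by each
non-constant trajectory in $D(x)$.

For $y\in Z_{r-1}$ the sphere $S(x)$ is transverse to $A(y)$, since $D(x)$ is
and $v$ is tangent to $A(y)$. The points of $S(x)\cap A(y)$ correspond to the
flow lines from $x$ to $y$. Let $n(x,y)$ be their number counted with
intersection signs. Choose a lift $\hat a$ of each $a\in Z(\omega)$. The
Novikov incidence coefficients are
\[
N(a,b)=\sum_{g\in G}n(\hat a,\hat bg)\,g,
\qquad a\in Z_r(\omega),\quad b\in Z_{r-1}(\omega).
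\]

\begin{theo}[Pajitnov \cite{P19}]\label{t:main}
There is a $\xi$-regular family $\Gamma$ with the following properties.
\begin{enumerate}
\item[1)] The counts $n(x,y)$ are finite, and $N(a,b)\in\LG$.
\item[2)] The free $\LG$-modules on the sets $Z_r(\omega)$, with
$\partial a=\sum_bb\,N(a,b)$, form a chain complex $\NN_*(\omega,v,\Gamma)$.
\item[3)] This complex is chain equivalent over $\LG$ to
$\Sing_*(\hM)\otimes_\Lambda\LG$.
\end{enumerate}
\end{theo}

\begin{defi}
A homomorphism $\eta:G\to\R$ is a \emph{Lyapunov class} of $v$ if there is a
smooth function $h:\hM\to\R$ such that $h(zg)=h(z)+\eta(g)$, and $dh(v)>0$
wherever $v\neq0$. \qt
\end{defi}

\begin{theo}\label{t:general}
Properties 1)--3) hold for every finite non-empty set $\Gamma$ of Lyapunov
classes of $v$.
\end{theo}

\begin{proof}[Deduction of Theorem \ref{t:main}]
Let $\CC$ be the set of all $u\in\Hom(\Z^k,\R)$ such that $u\circ\zeta$ is a
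Lyapunov class. It is closed under sums and positive multiples. Choose closed
forms $\theta_1,\dots,\theta_k$ on $M$ whose period homomorphisms are the
coordinates of $\zeta$. Subtracting exact forms, we make them vanish near the
finite set $Z(\omega)$. By compactness of $M$, for all small $s\in\R^k$ the
form $\omega+\sum s_j\theta_j$ is positive on $v$ outside $Z(\omega)$. So $\CC$
is a neighbourhood of $\bar\xi$, and Lemma \ref{l:reg} gives a $\xi$-regular
family of Lyapunov classes.
\end{proof}

\begin{rema}\label{r:special}
Intersecting $\CC$ with a narrow convex cone, we obtain regular families whose
rays are arbitrarily close to that of $\xi$. Theorem \ref{t:general} with
$\Gamma=\{\xi\}$ is the usual theorem on the Novikov complex. When $\xi=0$ it
is the theorem on the Morse complex over $\Lambda$. \qt
\end{rema}

\section{Proof of the main theorem}\label{s:proof}

It remains to prove Theorem \ref{t:general}. For each $\xi_i\in\Gamma$ choose a
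function $F_i$ as in the definition of a Lyapunov class, and put
\[
F=\max_iF_i,\qquad Y^c=\{z\in\hM\mid F(z)<c\}.
\]
The functions $F_i$ and $F$ do not increase along the flow $\varphi_t$. The
$F_i$ make $Z_r$ a weighted set, with $Z_r^c=Z_r\setminus Y^c$.

\subsection{The filtration by open sets}

For $c\in\R$ and $-1\leq r\leq m$ put
\[
U^c_r=\hM\setminus\bigcup_{j>r}\ \bigcup_{x\in Z^c_j}A(x).
\]
These sets are invariant under the flow, they increase with both $r$ and $c$,
and $U^c_m=\hM$.

\begin{lemm}\label{l:bottom}
The set $U^c_{-1}$ is open and contains $Y^c$, and the inclusion induces an
isomorphism $H_*(\hM,Y^c)\to H_*(\hM,U^c_{-1})$.
\end{lemm}

\begin{proof}
We claim that $U^c_{-1}=\bigcup_{t\geq0}\varphi_{-t}(Y^c)$. If $x\in Z^c_j$,
then $F\geq F(x)\geq c$ on $A(x)$, so no trajectory in $A(x)$ enters $Y^c$.

Conversely, suppose that $\varphi_tz$ never enters $Y^c$. Then some $F_i$ is
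bounded below along this trajectory. The non-negative function $\rho=dF_i(v)$
descends to the compact manifold $M$. So $t\mapsto\rho(\varphi_tz)$ is
integrable on $[0,\infty)$ and has bounded derivative; hence it tends to $0$.
It follows that the projected trajectory eventually stays in any given
neighbourhood of $Z(\omega)$. Taking for this neighbourhood a disjoint union of
arbitrarily small balls, we see that $\varphi_tz$ converges to a zero $x$ of
$v$ in $\hM$. Since $F(x)\geq c$, the claim follows.

The open sets $\varphi_{-t}(Y^c)$ increase with $t$, and the inclusion of $Y^c$
in each of them is a homotopy equivalence with inverse $\varphi_t$. Singular
chains have compact support, so $H_*(U^c_{-1},Y^c)=0$.
\end{proof}

\begin{lemm}\label{l:open}
For $0\leq r\leq m$ the set $U^c_r$ is open, and $U^c_r\setminus U^c_{r-1}$ is
a submanifold of codimension $r$, closed in $U^c_r$, whose components are the
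$A(x)$, $x\in Z^c_r$. For each such $x$,
\begin{equation}\label{f:down}
D(x)\setminus\{x\}\subset U^c_{r-1}.
\end{equation}
\end{lemm}

\begin{proof}
If $D(x)\setminus\{x\}$ meets $A(y)$, the intersection contains a non-constant
trajectory. By transversality $\ind x-\ind y\geq1$, which proves
\eqref{f:down}.

We prove the rest by induction on $r$. The set $U=U^c_{r-1}$ is open, by
Lemma \ref{l:bottom} or by the induction hypothesis. Let $x\in Z^c_r$. Take a
ball $B$ around $x$ as in (A), and let $A_B\subset A(x)$ be the set of points
whose forward trajectories stay in $B$. We claim that $U\cup A_B$ is a
neighbourhood of $x$.

If not, there are points $z_j\to x$ in the interior of $B$ and outside
$U\cup A_B$. Let $t_j>0$ be the first time at which the trajectory of $z_j$
reaches $\partial B$. Then $t_j\to\infty$, since $x$ is a fixed point. Passing
to a subsequence, we have $\varphi_{t_j}z_j\to w\in\partial B$. The backward
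trajectory of $w$ stays in $B$, so $w\in D(x)\setminus\{x\}\subset U$. But the
complement of $U$ is closed and invariant and contains the $z_j$, so it
contains $w$. This contradiction proves the claim.

Since $A(x)$ is disjoint from $U$, the point $x$ therefore has an open
neighbourhood $V\subset U\cup A(x)$ in which $V\cap A(x)=V\cap A_B$ is a
submanifold of codimension $r$. The open sets $\varphi_{-t}(V)$ cover $A(x)$
and lie in $U\cup A(x)$. Thus $A(x)$ is an embedded submanifold and
$U\cup A(x)$ is open. Taking the union over $x$, we see that $U^c_r$ is open,
and that each $A(x)$ is open in its closed subset $U^c_r\setminus U$.
\end{proof}

\subsection{Construction of the Novikov complex}

By \eqref{f:down}, for $x\in Z^c_r$ the disc $d(x)$ defines a class
\[
[x]\in\NN^c_r:=H_r(U^c_r,U^c_{r-1}).
\]

\begin{prop}\label{p:trunc}
The filtration $U^c_*$ is cellular, and the classes $[x]$, $x\in Z^c_r$, form a
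basis of $\NN^c_r$. Only finitely many flow lines go from a given $x\in Z^c_r$
to the set $Z^c_{r-1}$, and
\begin{equation}\label{f:d}
\partial[x]=\sum_{y\in Z^c_{r-1}}n(x,y)\,[y].
\end{equation}
\end{prop}

\begin{proof}
The components of the submanifold $A=U^c_r\setminus U^c_{r-1}$ are Euclidean
spaces, so $A$ has a tubular neighbourhood $A\times\R^r$ in $U^c_r$. By
excision,
\[
H_*(U^c_r,U^c_{r-1})\cong
H_*\big(A\times\R^r,\,A\times(\R^r\setminus0)\big)\cong
\bigoplus_{x\in Z^c_r}H_*(\R^r,\R^r\setminus0).
\]
So the filtration is cellular. Let $P\subset U^c_r$ be a compact oriented
$r$-dimensional submanifold or smooth simplex, transverse to $A$, with boundary
in $U^c_{r-1}$. The set $P\cap A$ is compact and discrete, hence finite. By
excision to small discs around its points, the $x$-th coordinate of the class
of $P$ is the intersection number $P\cdot A(x)$.

The disc $d(x)$ meets $A$ only at $x$, and positively, so the classes $[x]$
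form a basis. The class $\partial[x]$ is represented by the sphere
$S(x)\subset U^c_{r-1}$. Applying the preceding paragraph in degree $r-1$ to
$P=S(x)$ gives the remaining assertions.
\end{proof}

Thus $\NN^c_r=\Z Z^c_r$. For $c'\leq c$ the inclusions $U^{c'}_r\subset U^c_r$
induce a chain map $\NN^{c'}_*\to\NN^c_*$. It sends $[x]$ to $[x]$ if
$F(x)\geq c$. It sends $[x]$ to $0$ if $F(x)<c$, since then $d(x)\subset Y^c$.
So it is the projection of Section \ref{s:cc}. We have $n(xg,yg)=n(x,y)$, and
Lemma \ref{l:lim} applied to \eqref{f:d} shows that the chain complex
\[
\NN_*=\varprojlim\NN^c_*
\]
is free over $\LG$ on $Z(\omega)$, with boundary matrix $N(a,b)$. This proves
1) and 2), with $\NN_*=\NN_*(\omega,v,\Gamma)$.

\subsection{The comparison map}

There is a smooth triangulation of $M$ whose open simplices are transverse to
all ascending manifolds. Indeed, let $w_1,\dots,w_l$ be vector fields spanning
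each tangent space of $M$, and let $\psi_s$ be the time-one map of
$\sum s_jw_j$. On a small ball around $0\in\R^l$ the map $s\mapsto\psi_s(z)$ is
a submersion for every $z\in M$. By parametric transversality, the image of a
given smooth triangulation under $\psi_s$ has the required property for almost
every $s$ in this ball.

Order the vertices of such a triangulation and lift it to $\hM$. The set $E_r$
of its closed $r$-simplices is a weighted set, with
$f_i(\sigma)=\max_\sigma F_i$. Let $K^c$ be the subcomplex formed by the closed
simplices contained in $Y^c$. Then $\Delta_r(\hM,K^c)=\Z E^c_r$, and by Lemma
\ref{l:lim}
\[
\varprojlim\Delta_*(\hM,K^c)=\Delta_*(\hM)\otimes_\Lambda\LG .
\]

By transversality the $r$-skeleton $\hM^{[r]}$ misses every ascending manifold
of codimension $>r$. Therefore
\[
K^c\cup\hM^{[r]}\subset U^c_r\qquad\text{for all $c$ and all $r\geq-1$.}
\]
This inclusion of cellular filtrations induces chain maps
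\[
\Phi^c:\Delta_*(\hM,K^c)\to\NN^c_*,\qquad
\Phi^c(\sigma)=\sum_{x\in Z^c_r}\big(\sigma\cdot A(x)\big)\,[x]
\quad\text{for }\sigma\in E^c_r.
\]
They commute with the projections, since all the maps concerned are induced by
inclusions. The numbers $\sigma\cdot A(x)$ are $G$-invariant, so by Lemma
\ref{l:lim} the limit
\[
\Phi=\varprojlim\Phi^c:\ \Delta_*(\hM)\otimes_\Lambda\LG\to\NN_*
\]
is a $\LG$-linear chain map.

\subsection{Inverse limits and the end of the proof}

\begin{prop}\label{p:iso}
The map $\Phi$ induces an isomorphism in homology.
\end{prop}

\begin{proof}
By (B) and Lemma \ref{l:bottom} we have $H_*(\NN^c_*)=H_*(\hM,Y^c)$, compatibly
with the change of $c$, and the map induced by $\Phi^c$ in homology is the one
induced by the inclusion $(\hM,K^c)\subset(\hM,Y^c)$.

There are finitely many orbits of simplices, so some $\delta>0$ bounds the
oscillation of every $F_i$ on every simplex. A simplex which meets
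$Y^{c-\delta}$ then lies in $Y^c$, so that
\begin{equation}\label{f:sandwich}
Y^{c-\delta}\subset K^c\subset Y^c .
\end{equation}
From now on let $c$ run over $0,-\delta,-2\delta,\dots$; this does not change
the inverse limits.

For an inverse sequence of complexes $C^c_*$ with surjective maps, denote by
$s$ the endomorphism of $\prod_cC^c_*$ given by these maps. Then $1-s$ is
surjective and its kernel is $\varprojlim C^c_*$. The long homology sequence
yields the natural exact sequence of Milnor,
\[
0\to\Coker\Big(1-s\ \Big|\ \prod_cH_{r+1}(C^c_*)\Big)\to
H_r\big(\varprojlim C^c_*\big)\to
\Ker\Big(1-s\ \Big|\ \prod_cH_r(C^c_*)\Big)\to0 .
\]
Apply it to $\Delta_*(\hM,K^c)$ and to $\NN^c_*$. The second and the first
inclusion in \eqref{f:sandwich} give, respectively, homomorphisms
\[
\alpha:\prod_cH_*(\hM,K^c)\to\prod_cH_*(\hM,Y^c),\qquad
\beta:\prod_cH_*(\hM,Y^c)\to\prod_cH_*(\hM,K^c).
\]
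Here $\alpha$ is induced by the $\Phi^c$, and $\beta\alpha=s$, $\alpha\beta=s$.
In particular $\alpha$ and $\beta$ commute with $s$. Since $s$ acts as the
identity on the kernel and on the cokernel of $1-s$, they induce mutually
inverse isomorphisms between the kernels, and between the cokernels. The five
lemma completes the proof.
\end{proof}

By (C), the map $\Phi$ is a chain equivalence over $\LG$. By (C) again, the
natural map $\Delta_*(\hM)\to\Sing_*(\hM)$ is a chain equivalence over
$\Lambda$, and it remains one after tensoring with $\LG$. Hence
\[
\NN_*(\omega,v,\Gamma)\ \simeq\ \Delta_*(\hM)\otimes_\Lambda\LG\ \simeq\
\Sing_*(\hM)\otimes_\Lambda\LG .
\]
This is property 3). Theorems \ref{t:general} and \ref{t:main} are proved.
\qed

\begin{thebibliography}{99}

\bibitem{AM} A.~Abbondandolo, P.~Majer, \emph{Lectures on the Morse complex for
infinite-dimensional manifolds}, in: Morse Theoretic Methods in Nonlinear
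Analysis and in Symplectic Topology, Springer, 2006.

\bibitem{AB} M.~F.~Atiyah, R.~Bott, \emph{The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
523--615.

\bibitem{Br} K.~S.~Brown, \emph{Cohomology of Groups}, Springer, 1982.

\bibitem{BG} W.~Bruns, J.~Gubeladze, \emph{Polytopes, Rings, and K-Theory},
Springer, 2009.

\bibitem{Dold} A.~Dold, \emph{Lectures on Algebraic Topology}, Springer, 1972.

\bibitem{HM} F.~R.~Harvey, G.~Minervini, \emph{Morse Novikov theory and
cohomology with forward supports}, Math. Ann. \textbf{335} (2006);
arXiv:math/0212295.

\bibitem{HL} M.~Hutchings, Y.-J.~Lee, \emph{Circle-valued Morse theory,
Reidemeister torsion, and Seiberg--Witten invariants of 3-manifolds}, Topology
\textbf{38} (1999), 861--888.

\bibitem{Lat} F.~Latour, \emph{Existence de 1-formes ferm\'ees non
singuli\`eres dans une classe de cohomologie de de Rham}, Publ. Math. IH\'ES
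\textbf{80} (1994), 135--194.

\bibitem{Mil} J.~Milnor, \emph{Lectures on the $h$-Cobordism Theorem},
Princeton University Press, 1965.

\bibitem{Nov} S.~P.~Novikov, \emph{Multivalued functions and functionals. An
analogue of the Morse theory}, Soviet Math. Dokl. \textbf{24} (1981), 222--226.

\bibitem{P95} A.~Pajitnov, \emph{On the Novikov complex for rational Morse
forms}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{4} (1995), 297--338.

\bibitem{P19} A.~Pajitnov, \emph{On the conical Novikov homology},
arXiv:1912.09725.

\bibitem{PdM} J.~Palis, W.~de Melo, \emph{Geometric Theory of Dynamical
Systems}, Springer, 1982.

\bibitem{Poz} M.~Po\'zniak, \emph{Floer homology, Novikov rings and clean
intersections}, in: Northern California Symplectic Geometry Seminar, Amer.
Math. Soc. Transl. Ser.~2, \textbf{196}, 1999.

\bibitem{S1} D.~Sch\"utz, \emph{Gradient flows of closed 1-forms and their
closed orbits}, Forum Math. \textbf{14} (2002); arXiv:math/0009055.

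\bibitem{S2} D.~Sch\"utz, \emph{One parameter fixed point theory and gradient
flows of closed 1-forms}, $K$-Theory \textbf{25} (2002); arXiv:math/0104245.

\bibitem{S3} D.~Sch\"utz, \emph{Geometric chain homotopy equivalences between
Novikov complexes}, in: High-Dimensional Manifold Topology, World Scientific,
2003.

\bibitem{Sik} J.-Cl.~Sikorav, \emph{Points fixes de diff\'eomorphismes
symplectiques, intersections de sous-vari\'et\'es lagrangiennes, et
singularit\'es de un-formes ferm\'ees}, Th\`ese, Universit\'e Paris-Sud, 1987.

\end{thebibliography}

\end{document}
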